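\documentclass[final,1p,times]{elsarticle}
\usepackage{bm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\def\br{{\bf r}}
\def\calU{\mathcal U}
\def\calE{\mathcal E}
\def\la{\langle}
\def\ra{\rangle}
\def\pa{\partial}
\def\one{{\bf 1}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{frontmatter}
\title{Shaken harmonically-confined systems: bounded energy at almost
every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a finite number of interacting atoms in a harmonic trap, driven
by a periodically shaken obstacle or optical lattice. The extended
Harmonic Potential Theorem of Wu and Zaremba implies that the energy
stays bounded when the potential oscillates at the trap frequency. We
prove that it stays bounded at every shaking frequency outside a set of
Hausdorff dimension zero, provided the trap frequencies are commensurate
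with one another. This includes all one-dimensional and all isotropic
traps. The particle number, the statistics, the strengths of the
potentials and the shaking amplitude are arbitrary. The interaction may
be any smooth decaying potential or, in one dimension, a contact
potential. We also prove that the Floquet spectrum is pure point whenever
the drive is commensurate with such a trap, and that in any harmonic trap
the long-time average of the energy absorption rate vanishes at every
frequency.
\end{abstract}
\end{frontmatter}
\tableofcontents

\section{Introduction}
Harmonic confinement allows some exact statements to be made about the
dynamics of an interacting gas. The generalized Kohn
theorem~\cite{Kohn,Brey} fixes the motion of the centre of mass, and the
Harmonic Potential Theorem (HPT)~\cite{Dobson} shows that a uniform force
transports a stationary state rigidly. Both rest on the separation of the
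centre of mass from the internal motion. An obstacle, a disorder
potential or an optical lattice destroys this separation, and shaking such
a potential feeds energy into the internal degrees of freedom.

Wu and Zaremba~\cite{WZ} found one case in which this problem can still
be treated exactly. Their extended HPT maps a potential that follows a
free orbit of the trap onto the same potential at rest. Hence shaking at
the trap frequency cannot raise the energy indefinitely, whatever the
amplitude, and the time-averaged absorption rate is zero. At other
frequencies they expected absorption to continue, and they related its
rate to the optical conductivity within linear response theory, extending
Ref.~\cite{Tokuno}. The conductivity of trapped gases has since been
studied further~\cite{WTZ} and measured~\cite{Anderson}, and the HPT has
been carried over to wider classes of interactions~\cite{Zanoli}. These
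works do not determine what happens at long times when the shaking is off
the trap frequency.

For a single particle the question has a long history. Enss and
Veseli\'c~\cite{EV} showed that an oscillator with a localized periodic
perturbation has pure point Floquet spectrum when the ratio of the two
frequencies is rational, and they raised the problem of irrational
ratios. Stability for most frequencies was proved by Wang~\cite{Wang} and
by Gr\'ebert and Thomann~\cite{GT} in one dimension, and by Gr\'ebert and
Paturel~\cite{GP} for isotropic traps in any dimension. The decay
conditions were later weakened~\cite{LW,HW}. These theorems allow
quasi-periodic driving, but they require a small perturbation, and the set
of frequencies they exclude is only shown to have small measure. For large
perturbations, Bambusi, Gr\'ebert, Maspero and Robert~\cite{BGMR} proved
that the energy grows more slowly than any power of time at nonresonant
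frequencies. They assume that each derivative of the perturbation gains
decay in all directions of phase space. This fails for a lattice. It also
fails for an obstacle as soon as there are two particles, since one of
them can stay near the obstacle while the other is far away.

The main goal of this paper is to extend the absence of unlimited heating
from the trap frequency to {\it almost every} frequency, for any number of
interacting particles and with no small parameter. We assume that the trap
frequencies have rational ratios, which is automatic in one dimension and
in an isotropic trap. We show that the absorbed energy is then bounded by
a constant that depends neither on the time nor on the initial state. As
in the extended HPT, a periodic unitary transformation turns the driven
system into a static one with a discrete spectrum. The excluded
frequencies form a set of Hausdorff dimension zero, and in particular of
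measure zero.

Our second goal concerns the excluded frequencies. We extend the theorem
of Enss and Veseli\'c on rational frequencies to interacting particles. We
also show, with no condition on the trap or the frequency, that the
long-time average of the absorption rate is zero. For a finite system with
the potentials considered here, this property is therefore not special to
the trap frequency.

The proofs adapt two known ideas. One is the induction over subsystems
used in geometric proofs of the Hunziker--van Winter--Zhislin
theorem~\cite{CFKS}, which we carry out in phase space. The other is the
separation of the spectra of distant boxes, familiar from Anderson
localization~\cite{FS,vDK}; methods of this kind were applied to the
weakly driven oscillator in Ref.~\cite{Wang}. The new element is that the
stability of the smaller subsystems takes the place of a small coupling
constant.

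Section~2 defines the model and states the results. In Sec.~3 we show that
a highly excited system evolves like its subsystems. In Sec.~4 we use this
to exclude multiphoton resonances, and in Sec.~5 we derive the bound on
the energy. The remaining frequencies are treated in Sec.~6, and Sec.~7
discusses the scope of the results. Two appendices contain the phase space
estimates and the treatment of contact interactions.

\section{Harmonically confined systems in a shaken external potential}
We consider $N$ particles in $d\le3$ dimensions and set $\hbar$ and the
particle mass equal to one. The coordinates are collected in
$x=(\br_1,\dots,\br_N)\in X=\mathbb R^{Nd}$. Let $\Omega$ be the diagonal
matrix on $X$ formed from the trap frequencies $\omega_\mu>0$, and let
$h=\frac12(p^2+|\Omega x|^2-{\rm tr}\,\Omega)$. The Hamiltonian is
$H(t)=H_0+V(\omega t)$, with
\beq
H_0=h+\sum_{i<j}v(\br_i-\br_j),\qquad
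V(\theta)=\sum_{i=1}^N V_{\rm ext}(\br_i-\br_0(\theta)).
\eeq
Here $\br_0$ is any smooth $2\pi$-periodic path, so the drive has period
$T=2\pi/\omega$.

We write $\la y\ra=(1+|y|^2)^{1/2}$. A real smooth function $f$ is called
{\it decaying} if, for some $\rho>0$, all its derivatives obey
\beq
|\pa^\alpha f(\br)|\le C_\alpha\la\br\ra^{-\rho},\qquad |\alpha|\ge0.
\label{decay}
\eeq
We assume that $v$ is even and decaying, or that $d=1$ and $v$ is a real
multiple of the delta function. The external potential has the form
\beq
V_{\rm ext}(\br)=V_{\rm loc}(\br)+\sum_l A_l\cos(\bm\kappa_l\cdot\br+\varphi_l),
\eeq
where $V_{\rm loc}$ is decaying, the sum is finite and $\bm\kappa_l\ne0$.
This covers obstacles, smooth disorder of finite extent, and periodic or
quasi-periodic optical lattices. We work in $L^2(X)$. The operators in the
final results commute with permutations, so the results hold for bosons
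and for fermions.

The trap is called {\it commensurate} if the ratios of the $\omega_\mu$
are rational. In that case we choose the unit of time so that all
$\omega_\mu$ are integers. Then $e^{-2\pi ih}=1$.

Since $V(\theta)$ is bounded and smooth in $\theta$, the evolution
operator $U(t)$ preserves the domain of $H_0$. The energy absorbed up to
time $t$ is the expectation value, in the initial state, of
\beq
\Delta(t)=U^\dag(t)H(t)U(t)-H(0)=\omega\int_0^t ds\,U^\dag(s)V'(\omega s)U(s).
\label{Delta}
\eeq
Directly, this gives only $\|\Delta(t)\|\le C|t|$. The extended
HPT~\cite{WZ} applies when $\br_0(\omega t)$ is a classical orbit of the
trap. It states that
\beq
U(t)=D(t)\exp\Big\{-it\Big[H_0+\sum_iV_{\rm ext}(\br_i)\Big]\Big\}D^\dag(0),
\label{eHPT}
\eeq
where $D(t)$ displaces the position and momentum of each particle along
that orbit. We shall prove the following three statements.

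\medskip\noindent
(I) {\it Let the trap be commensurate. There is a set
$\calE\subset(0,\infty)$ of Hausdorff dimension zero, depending on $N$,
the trap, the potentials and $\br_0$, such that for every
$\omega\notin\calE$
\beq
\sup_t\|\Delta(t)\|<\infty.
\label{main}
\eeq
For these frequencies there are a unitary $W(t)$ and a self-adjoint $H_F$
with}
\beq
U(t)=W(t)e^{-iH_Ft},\qquad W(t+T)=W(t),\qquad \|H_F-H_0\|<\infty.
\label{newHPT}
\eeq

\noindent
(II) {\it Let the trap be commensurate and $\omega$ rational. Then $U(T)$
has countable spectrum, and hence a complete set of eigenvectors.}

\medskip\noindent
(III) {\it For every trap and every $\omega>0$,
$\lim_{t\to\infty}\|\Delta(t)\|/t=0$.}

\medskip
A periodic factorization of $U(t)$ always exists. What makes
Eq.~(\ref{newHPT}) an analogue of Eq.~(\ref{eHPT}) is its last condition,
which says that $H_F$ describes the trapped gas with a bounded static
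perturbation.

It is useful to count the quanta, or photons, absorbed from the
drive~\cite{Sambe,Howland}. We regard $\theta$ as a coordinate on the
circle and define, on square-integrable functions of $(\theta,x)$,
\beq
K=H_0+V(\theta)-\omega\hat n,\qquad \hat n=i\pa_\theta,\qquad
\calU(t)=e^{-iKt}.
\eeq
If $U(t;\theta)$ is the evolution operator of $H_0+V(\theta+\omega t)$,
differentiation shows that
\beq
(\calU(t)\psi)(\theta+\omega t)=U(t;\theta)\psi(\theta).
\label{fibre}
\eeq
Let $P_j$ project onto $\hat n=j$; we call the integers $j$ {\it sites}.
These projections commute with $H_0$. An operator $A$ is called
{\it local} if $\|P_jAP_k\|\le C_M\la j-k\ra^{-M}$ for every $M$. Products
of local operators are local, and $V$ is local because it is smooth in
$\theta$. For a finite interval $\Lambda$ of sites, we put
$P_\Lambda=\sum_{j\in\Lambda}P_j$ and let $K^\Lambda$ be
$P_\Lambda KP_\Lambda$ acting on the range of $P_\Lambda$. Translation by
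$j$ sites changes $K$ only by the constant $-j\omega$. Hence
$\|P_j\calU(t)P_k\|$ depends on the sites only through $j-k$, and
\beq
{\rm spec}\,K^{\Lambda+j}={\rm spec}\,K^\Lambda-j\omega.
\label{shift}
\eeq

In what follows $\omega$ lies in an arbitrary compact interval
$I\subset(0,\infty)$. Constants $C$ may depend on $I$ and on the model,
and may change from line to line. Spectral projections are written as
$\one(\cdot)$.

\section{Decoupling of highly excited degrees of freedom}
A particle on a large orbit spends little time near an obstacle, and it
crosses a lattice so quickly that the lattice averages out. The same is
true of a pair with a large relative amplitude. In a highly excited gas,
some of the terms of the potential energy are therefore ineffective,
although the others may remain strong. We now make this precise for
decaying $v$. Appendix B obtains the same conclusions for the contact
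interaction.

Apart from the trap, the potential energy is a finite sum of terms
$B_c(\theta)$. Each depends only on the orthogonal projection of $x$ onto
an $\Omega$-invariant subspace $X_c\subset X$. For $v(\br_i-\br_j)$, this
is the space of the relative coordinate. For $V_{\rm loc}(\br_i-\br_0)$,
it is the space of $\br_i$; we keep these terms in the list even if
$V_{\rm loc}=0$. For a cosine acting on particle $i$, it is the subspace
of the space of $\br_i$ spanned by the components of $\bm\kappa_l$ in the
eigenspaces of $\Omega$.

A {\it subsystem} is a sum $Y$ of some of the $X_c$. There are finitely
many, and they include $\{0\}$ and $X$. Let $h_Y$ be the oscillator on
$L^2(Y)$ with its zero-point energy removed. We define $H_{0,Y}$, $V_Y$,
$U_Y$, $\Delta_Y$, $K_Y$ and $\calU_Y$ as before, keeping only the terms
with $X_c\subset Y$. For $Y=\{0\}$ we have $L^2(Y)=\mathbb C$ and
$K_Y=-\omega\hat n$. As quadratic forms,
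\beq
\tfrac12h_Y-C\le H_{0,Y}\le2h_Y+C.
\label{form}
\eeq
When $Z\subset Y$, we let the dynamics of $Z$ act on
$L^2(Y)=L^2(Z)\otimes L^2(Y\ominus Z)$ by adding the free oscillator
$h_{Y\ominus Z}$ to its generator. This does not change the norms of
$\Delta_Z(t)$ or $P_j\calU_Z(t)P_k$.

Fix $Y\ne\{0\}$. We label its phase space by
$z=(\Omega^{1/2}x,\Omega^{-1/2}p)\in Y\times Y$ and write $z_c$ for the
projection of $z$ onto $X_c\times X_c$. The free oscillation conserves
each $|z_c|$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to 0 on
$[0,1]$ and to 1 on $[2,\infty)$. For $R\ge1$ put $\chi_c=\chi(|z_c|/R)$.
For each subsystem $Z\subset Y$ we define
\beq
f_Z=\sum_{S}\prod_{c\in S}(1-\chi_c)\prod_{c\notin S}\chi_c,\qquad
J_Z=\int dz\,f_Z(z)|z\ra\la z|.
\eeq
Here $c$ runs over the terms of $Y$, and $S$ over the sets of such terms
with $\sum_{c\in S}X_c=Z$. The $|z\ra$ are the coherent states of $h_Y$,
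and the measure is normalized so that $\int dz\,|z\ra\la z|=1$. It follows
that
\beq
0\le J_Z\le1,\qquad \sum_{Z\subset Y}J_Z=1,\qquad [J_Z,e^{-ih_Yt}]=0.
\eeq
The $J_Z$ also commute with every $P_j$.

The function $f_Y$ is supported in a ball $|z|\le CR$, so $J_Y$ is
compact. Coherent states are eigenvectors of the annihilation operators
$a$, so $\|aJ_Y\|\le CR$, and hence $\|h_Y^{1/2}J_Y\|\le CR$. With
Eq.~(\ref{form}) this gives
\beq
\|\one(H_{0,Y}>E)J_Y\|\le CRE^{-1/2},\qquad E\ge1.
\label{core}
\eeq

Now let $Z\subsetneq Y$. On the support of $f_Z$ we have $|z_c|\ge R$ for
every term of $Y$ with $X_c\not\subset Z$. In Appendix A we deduce that,
for some $0<\sigma\le1/2$, all $\theta$ and all $|t|\le1$,
\begin{align}
\|[B_c(\theta),J_Z]\|&\le C/R&&\text{for all }c,
\label{comm}\\
\Big\|\int_0^tds\,e^{ih_Ys}B_c(\theta+\omega s)e^{-ih_Ys}J_Z\Big\|
&\le CR^{-\sigma}&&\text{if }X_c\not\subset Z.
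\label{avg}
\end{align}
The same bounds hold for $\pa_\theta B_c$.

We pass to the interaction picture with respect to $h_Y$, indicated by a
subscript I. Let $B_{Y,\rm I}$ and $B_{Z,\rm I}$ be the sums of the terms
of $Y$ and of $Z$, and put
\beq
\Gamma(t)=\int_0^tds\,[B_{Y,\rm I}(s)J_Z-J_ZB_{Z,\rm I}(s)].
\eeq
Equations (\ref{comm}) and (\ref{avg}) give
$\|\Gamma(t)\|\le CR^{-\sigma}$ for $|t|\le1$. The time derivative of
$U_{Y,\rm I}^\dag J_ZU_{Z,\rm I}$ is
$iU_{Y,\rm I}^\dag\dot\Gamma U_{Z,\rm I}$, and an integration by parts
yields
\beq
\int_0^tds\,U_{Y,\rm I}^\dag\dot\Gamma U_{Z,\rm I}
=U_{Y,\rm I}^\dag(t)\Gamma(t)U_{Z,\rm I}(t)
-i\int_0^tds\,U_{Y,\rm I}^\dag(B_{Y,\rm I}\Gamma-\Gamma B_{Z,\rm I})U_{Z,\rm I}.
\label{parts}
\eeq
The right hand side is $O(R^{-\sigma})$ for any initial phase of the
drive. Adding the errors from successive unit time intervals, we obtain
\beq
\|U_Y(t)J_Z-J_ZU_Z(t)\|=\|J_ZU_Y(t)-U_Z(t)J_Z\|\le C\la t\ra R^{-\sigma}.
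\label{decouple}
\eeq
The two norms are equal by unitarity and by taking adjoints.

Equation (\ref{decouple}) also holds with $U$ replaced by $e^{-iKt}$ or by
$e^{-iK^\Lambda t}$, with $C$ independent of $\Lambda$. To see this, use
the interaction picture with respect to $h_Y-\omega\hat n$. Each $B_c$
then becomes multiplication by $e^{ih_Ys}B_c(\theta+\omega s)e^{-ih_Ys}$,
and $P_\Lambda$ commutes with both $J_Z$ and the free evolution, so the
argument is unchanged.

Finally, Eqs.~(\ref{Delta}) and (\ref{decouple}) show that
$\Delta_YJ_Z-J_Z\Delta_Z$ equals
$\omega\int_0^tds\,U_Y^\dag(V_Y'J_Z-J_ZV_Z')U_Z$ up to an error
$C\la t\ra^2R^{-\sigma}$. On each unit interval this integral is bounded
by Eq.~(\ref{parts}), with $V'$ in place of $B$ in the definition of
$\Gamma$. Thus
\beq
\|\Delta_Y(t)J_Z-J_Z\Delta_Z(t)\|\le C\la t\ra^2R^{-\sigma}.
\label{decoupleD}
\eeq
In the rest of the paper the interaction enters only through
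Eqs.~(\ref{form}), (\ref{core}), (\ref{decouple}) and (\ref{decoupleD}).

\section{Absence of high-order multiphoton resonances}
In this section and the next the trap is commensurate. We show that, for
almost every $\omega$, the spectra of two distant intervals of sites stay
apart. Each spectrum has infinitely many levels, and their density can
grow rapidly with energy. The separation is possible because, modulo
integers, the high levels of a subsystem lie close to the levels of
smaller ones.

Let $r\ge4$ be an integer, $\ell=\lfloor r/4\rfloor$ and
$\Lambda=[-\ell,\ell]$. By Eq.~(\ref{form}), $K_Y^\Lambda$ has discrete
eigenvalues $\lambda_1^Y\le\lambda_2^Y\le\cdots$. We put
\beq
\Sigma_Y={\rm spec}\,K_Y^\Lambda+\mathbb Z,
\eeq
a set which depends on $r$ and $\omega$.

Suppose $Y\ne\{0\}$ and $K_Y^\Lambda\psi=\lambda\psi$, with $\|\psi\|=1$
and $\lambda\ge2$. Then $\|(H_{0,Y}-\lambda)\psi\|\le C\ell$. Splitting
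$\psi$ at $H_{0,Y}=\lambda/2$ and using Eq.~(\ref{core}), we find
\beq
\|J_Y\psi\|\le C\ell/\lambda+CR\lambda^{-1/2}.
\eeq
This is at most $1/2$ if $\lambda\ge C_1(R^2+\ell)$ with $C_1$ large
enough. In that case $\|J_Z\psi\|\ge1/C$ for some $Z\subsetneq Y$. We now
apply Eq.~(\ref{decouple}) at $t=2\pi$, when the free oscillators of
$Y\ominus Z$ have returned to their initial state. It gives
\beq
\big\|\big(e^{-2\pi iK_Z^\Lambda}\otimes1-e^{-2\pi i\lambda}\big)J_Z\psi\big\|
\le CR^{-\sigma},
\eeq
so $\lambda$ is within $CR^{-\sigma}$ of $\Sigma_Z$. The eigenvalues below
$C_1(R^2+\ell)$ can be counted by the min-max principle, since
$K_Y^\Lambda\ge h_Y/2-C\ell$. We conclude that, for all $\omega\in I$,
\beq
\min_{Z\subsetneq Y}{\rm dist}(\lambda_m^Y,\Sigma_Z)\le CR^{-\sigma}
\quad\text{if}\quad m>m_0=C\ell(R^2+\ell)^{Nd}.
\label{threshold}
\eeq
We take $m_0\ge2\ell+1$, so that $Y=\{0\}$ has no eigenvalues with
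$m>m_0$.

To measure sets of frequencies, fix $0<\alpha\le1$ and let $|A|_\alpha$ be
the infimum of $\sum_i|I_i|^\alpha$ over countable covers of $A$ by
intervals $I_i$. This quantity is countably subadditive, and $A$ has
Hausdorff dimension zero if it vanishes for every $\alpha$. For two
subsystems, define the resonant set
\beq
\mathcal R_{YY'}(r,\tau)=\{\omega\in I:\
{\rm dist}(\Sigma_Y+r\omega,\Sigma_{Y'})<r^{-\tau}\}.
\eeq
We claim that there is a $\tau>0$ such that
\beq
|\mathcal R_{YY'}(r,\tau)|_\alpha\le Cr^{-2}\quad\text{for all }r\ge4.
\label{content}
\eeq

The proof is by induction on $\dim Y+\dim Y'$. Let $\tau'>0$ be an
exponent that works for all pairs of smaller total dimension; if there are
none, take $\tau'=1$. Choose $R=Cr^{\tau'/\sigma}$ so that the distance in
Eq.~(\ref{threshold}) is at most $r^{-\tau'}/2$. Then $m_0$ is bounded by
a fixed power of $r$. Let $\tau\ge\tau'+1$. If
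$\omega\in\mathcal R_{YY'}(r,\tau)$, there are indices $m,m'$ and an
integer $p$ with
\beq
|\lambda_m^Y(\omega)-\lambda_{m'}^{Y'}(\omega)+r\omega-p|<r^{-\tau}.
\label{res}
\eeq
If $m>m_0$, Eq.~(\ref{threshold}) places $\omega$ in
$\mathcal R_{ZY'}(r,\tau')$ for some $Z\subsetneq Y$. The case $m'>m_0$ is
similar. The induction hypothesis covers both.

There remain at most $m_0^2$ pairs of indices. Since
$\|\pa_\omega K^\Lambda\|=\ell$, each eigenvalue is a Lipschitz function
of $\omega$ with constant $\ell\le r/4$. All difference quotients of
$\lambda_m^Y-\lambda_{m'}^{Y'}+r\omega$ therefore lie between $r/2$ and
$3r/2$. For each pair, Eq.~(\ref{res}) can hold for at most $Cr$ integers
$p$, and for each of them on an interval of length at most $r^{-\tau}$.
The total contribution to $|\cdot|_\alpha$ is at most
$Cm_0^2r^{1-\alpha\tau}$. A sufficiently large $\tau$ now gives
Eq.~(\ref{content}).

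We define $\calE$ as the set of $\omega>0$ for which there are {\it no}
constants $\tau>0$ and $r_0$ such that
\beq
{\rm dist}(\Sigma_Y+r\omega,\Sigma_Y)\ge r^{-\tau}
\quad\text{for all }r\ge r_0\text{ and all subsystems }Y.
\label{sep}
\eeq
A point of $\calE\cap I$ lies in $\bigcup_Y\mathcal R_{YY}(r,\tau)$ for
infinitely many $r$. Since $\sum r^{-2}$ converges, Eq.~(\ref{content})
gives $|\calE\cap I|_\alpha=0$. As $\alpha$ and $I$ are arbitrary, $\calE$
has Hausdorff dimension zero.

\section{Bounded energy absorption: extension of the HPT to almost every
frequency}
We now fix $\omega\notin\calE$ and allow constants to depend on it. Our
aim is to show that, for every subsystem $Y$ and every $M$,
\beq
\sup_t\|P_j\calU_Y(t)P_k\|\le C_M\la j-k\ra^{-M}.
\label{loc}
\eeq
In words, the amplitude for absorbing many photons is small at all times
and for all initial states. This is trivial for $Y=\{0\}$. We assume it
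for all $Z\subsetneq Y$ and prove it for $Y$, dropping the subscript on
$K$, $\calU$, $H_0$ and $V$. The notation $O(r^{-\infty})$ denotes a norm
bounded by $C_Mr^{-M}$ for every $M$.

\subsection{Propagation in photon number}
Conjugation by $e^{i\phi\hat n}$ replaces $V(\theta)$ by $V(\theta-\phi)$
and multiplies $P_j\calU P_k$ by $e^{i\phi(j-k)}$. Differentiating $M$
times in $\phi$ with Duhamel's formula, we find
\beq
\|P_j\calU(t)P_k\|\le C_M|t|\la t\ra^{M-1}|j-k|^{-M},\qquad j\ne k.
\label{ballistic}
\eeq
The same bound holds for $e^{-iK^\Lambda t}$, uniformly in $\Lambda$.

A {\it cutoff} will mean a smooth function $q$ with $0\le q\le1$ that
vanishes on a neighbourhood of $(-\infty,0]$ and equals 1 on $[1,\infty)$.
Writing $q'(y)=\int dt\,\xi(t)e^{-iyt}$, where $\xi$ decreases rapidly, we
have on the domain of $K$
\beq
q(K)=\int dt\,\xi(t)\,\frac{1-\calU(t)}{it}.
\label{qK}
\eeq
By Eq.~(\ref{ballistic}), $q(K)$ is local. In this subsection, each of $F$
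and $F'$ denotes either the identity or an operator $q(K)$.

Our first tool expresses the fact that a transition from $k$ to $j$ must
pass every intermediate site $m$. Let $1\le b\le\min(j-m,m-k)$ and
$\zeta=\sum_{u\ge m}P_u$, and consider
$P_jF'\calU(t-s)\zeta\,\calU(s)FP_k$. By the locality of $F$ and $F'$, it
is $O(b^{-\infty})$ at $s=0$ and equals
$P_jF'F\calU(t)P_k+O(b^{-\infty})$ at $s=t$. Its derivative in $s$ is
obtained by replacing $\zeta$ with $i[V,\zeta]$. The blocks
$P_u[V,\zeta]P_{u'}$ vanish unless $u$ and $u'$ lie on opposite sides of
the step. Their norms therefore have a finite sum, and those with $u$ or
$u'$ further than $b$ from $m$ contribute $O(b^{-\infty})$. Integration
over $s$ gives
\beq
\|P_jF'F\calU(t)P_k\|\le C|t|\,\sup\|P_jF'\calU(s)P_u\|\,
\sup\|P_uF\calU(s)P_k\|+\la t\ra O(b^{-\infty}),
\label{cross}
\eeq
where each supremum is over $|s|\le|t|$ and $|u-m|\le b$.

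Our second tool uses Eq.~(\ref{sep}) to turn a bound for finite times into
a bound for all times. Let $j-k=r\ge r_0$ and $\ell=\lfloor r/4\rfloor$.
Suppose that
\beq
\|P_uF\calU(t)P_{k'}\|\le\epsilon\quad\text{for}\quad k'\in\{j,k\},\quad
\ell/2\le|u-k'|\le2\ell,\quad|t|\le r^{\tau+1}.
\label{hyp}
\eeq
Put $\epsilon'=\epsilon+O(r^{-\infty})$ and $\Lambda=[k'-\ell,k'+\ell]$.
Up to $O(r^{-\infty})$, the operators $P_\Lambda V(1-P_\Lambda)$ and
$(1-P_\Lambda)VP_\Lambda$ act only on the sites $u$ listed in
Eq.~(\ref{hyp}). Applied to $\calU(s)FP_{k'}$, each thus has norm at most
$C\epsilon'$ for $|s|\le r^{\tau+1}$. This bounds the derivatives in $s$
of both
\[
\calU(t-s)P_\Lambda\calU(s)FP_{k'}\qquad\text{and}\qquad
e^{-iK^\Lambda(t-s)}P_\Lambda\calU(s)FP_{k'}.
\]
The two expressions agree at $s=t$, and
$(1-P_\Lambda)FP_{k'}=O(r^{-\infty})$. Comparing them at $s=0$, we obtain
\beq
\|\calU(t)FP_{k'}-e^{-iK^\Lambda t}P_\Lambda FP_{k'}\|
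\le Cr^{\tau+1}\epsilon',\qquad|t|\le r^{\tau+1}.
\label{box}
\eeq

By Eqs.~(\ref{shift}) and (\ref{sep}), the spectra belonging to the
intervals around $k$ and $j$ are at least $r^{-\tau}$ apart modulo
integers. Smoothing an indicator function on that scale gives a function
$g$ of period 1, with $0\le g\le1$, which is 1 on the first spectrum and 0
on the second. Its Fourier coefficients obey
$|g_p|\le C_M\la pr^{-\tau}\ra^{-M}$. In the series
$g(K)=\sum_pg_p\calU(-2\pi p)$, the terms with $2\pi|p|>r^{\tau+1}$ sum to
$O(r^{-\infty})$, and the same is true for $g(K^\Lambda)$. Applying
Eq.~(\ref{box}) to the other terms, we find
\beq
\|[1-g(K)]FP_k\|+\|g(K)FP_j\|\le Cr^{2\tau+2}\epsilon'.
\eeq
Since $g(K)$ commutes with the evolution,
\[
P_jF^2\calU(t)P_k=P_jF\calU(t)[1-g(K)]FP_k+[g(K)FP_j]^\dag\calU(t)FP_k
\]
for every $t$. Equation (\ref{hyp}) therefore implies
\beq
\sup_t\|P_jF^2\calU(t)P_k\|\le Cr^{2\tau+2}\epsilon+O(r^{-\infty}).
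\label{alltime}
\eeq

\subsection{A barrier at high energy}
Let $L$ be a large integer. A state with $K\ge0$ at a site $k\ge L/2$ is
highly excited, so the results of Sec.~3 apply to it. Indeed, for $E\ge1$
the operator
\[
(K+\omega k)P_k\one(H_0\le E)=(H_0+V)P_k\one(H_0\le E)
\]
has norm at most $CE$, while $q(y)/(y+\omega k)\le1/(\omega k)$ on the
support of $q$. Together with Eq.~(\ref{core}), this gives
\beq
\|q(K)P_kJ_Y\|\le CE/L+CRE^{-1/2}.
\eeq
We choose $E=L^{1/2}$ and $R=L^{1/8}$, so that the right hand side is at
most $CL^{-1/8}$.

For $Z\subsetneq Y$, Eq.~(\ref{decouple}) lets us replace
$q(K)\calU(t)J_Z$ by $q(K)J_Z\calU_Z(t)$. By the induction hypothesis, the
latter operator is local, uniformly in $t$ and $R$. Summing over the
partition of unity, we have for $k\ge L/2$
\beq
\|P_jq(K)\calU(t)P_k\|\le C_M\la j-k\ra^{-M}+C\la t\ra L^{-4\gamma},
\qquad\gamma=\sigma/32.
\label{seed}
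\eeq

The small power of $L$ can be improved to any power. Consider the
assertion that, for every $\beta>0$ and every cutoff $q$, there is a $C$
with
\beq
\|P_jq(K)\calU(t)P_k\|\le CL^{-p}\quad\text{for}\quad j,k\ge L/2,\quad
|j-k|\ge L^\beta,\quad|t|\le L^\gamma.
\label{power}
\eeq
It holds for $p=3\gamma$ by Eq.~(\ref{seed}). Suppose it holds for some
$p$. By taking adjoints we may assume $j>k$. Choose a cutoff $\tilde q$
with $\tilde qq=q$, and use Eq.~(\ref{cross}) with $F'=\tilde q(K)$,
$F=q(K)$, $m=\lceil(j+k)/2\rceil$ and $b=\lfloor(j-k)/4\rfloor$. For large
$L$, both suprema are covered by Eq.~(\ref{power}) with $\beta/2$ in place
of $\beta$. The assertion thus holds with $2p-\gamma$ in place of $p$. The
sequence $3\gamma,5\gamma,9\gamma,\dots$ is unbounded, so
Eq.~(\ref{power}) holds for every $p$.

Now fix a cutoff $q$ and put $Q=q^2(K)$, $\beta=\gamma/(2\tau+2)$ and
$b=\lceil L^\beta\rceil$. Let $k\ge L-b$ and $2b\le j-k\le6b$. For large
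$L$ we have $(6b)^{\tau+1}\le L^\gamma$. Equation (\ref{power}), with
$\beta/2$, then verifies Eq.~(\ref{hyp}) for $F=q(K)$ and
$\epsilon=O(L^{-\infty})$. From Eq.~(\ref{alltime}) we obtain
\beq
\sup_t\|P_jQ\,\calU(t)P_k\|=O(L^{-\infty}),\qquad k\ge L-b,\quad
2b\le j-k\le6b.
\label{barrier}
\eeq
A short stretch of sites at high energy thus acts as a barrier.

\subsection{Localization and the static Hamiltonian}
We next remove the cutoff. Because $H_0$ is bounded below, a state at the
site $-L$ has $K\ge1$ up to a negligible error. To verify this, take
$\Lambda=[-3L/2,-L/2]$. For large $L$ we have
$K^\Lambda\ge\omega L/2-C\ge1$, so $q^2(K^\Lambda)=1$. Duhamel's formula,
the locality of $V$ and Eq.~(\ref{ballistic}) for $K^\Lambda$ give
\beq
\|(\calU(t)-e^{-iK^\Lambda t})P_{-L}\|\le C_M|t|\la t\ra^{M+1}L^{-M}.
\eeq
Inserting this in Eq.~(\ref{qK}) for the cutoff $q^2$, we find
\beq
(1-Q)P_{-L}=O(L^{-\infty}).
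\label{start}
\eeq

To reach a site $j\ge2L$ from $-L$, the system must cross the barrier. We
apply Eq.~(\ref{cross}) twice, with $b$ as above. First we take $F'=1$,
$F=Q$ and $m=L+4b$, and bound the first supremum by 1. This reduces
$P_jQ\,\calU(t)P_{-L}$ to the amplitudes $P_uQ\,\calU(s)P_{-L}$ with
$L+3b\le u\le L+5b$. For these we take $F'=Q$, $F=1$ and $m=L$, and bound
the second supremum by 1. The amplitudes that remain are those of
Eq.~(\ref{barrier}). With Eq.~(\ref{start}), we have shown that
$\|P_j\calU(t)P_{-L}\|\le\la t\ra^2O(L^{-\infty})$ for $j\ge2L$.
Translating the sites and taking adjoints, we obtain for all $j$ and $k$
\beq
\|P_j\calU(t)P_k\|\le C_M\la t\ra^2\la j-k\ra^{-M}.
\eeq
In contrast to Eq.~(\ref{ballistic}), the power of $t$ no longer grows
with $M$. Hence Eq.~(\ref{hyp}) holds with $F=1$ and
$\epsilon=O(r^{-\infty})$, and Eq.~(\ref{alltime}) gives Eq.~(\ref{loc}).
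This completes the induction.

We can now take $Y=X$. The derivative of
$e^{i\phi\hat n}\calU(t)e^{-i\phi\hat n}$ at $\phi=0$ has the blocks
$i(j-k)P_j\calU(t)P_k$. By Eq.~(\ref{loc}) and the Schur test, its norm is
bounded uniformly in $t$. By Duhamel's formula it equals
\beq
i\,\calU(t)\int_0^tds\,\calU^\dag(s)V'\calU(s).
\eeq
According to Eq.~(\ref{fibre}), this integral is multiplication by
$\int_0^tds\,U^\dag(s;\theta)V'(\theta+\omega s)U(s;\theta)$. The latter
is norm continuous in $\theta$, so the bound holds for every $\theta$. At
$\theta=0$ it equals $\Delta(t)/\omega$. We have thus proved
Eq.~(\ref{main}).

The static Hamiltonian follows by a standard averaging argument; see
Ref.~\cite{DSSV} for general relations between bounded energy and Floquet
decompositions. The operators $n^{-1}\sum_{m=0}^{n-1}\Delta(mT)$ are
uniformly bounded, so a subsequence converges weakly to a bounded
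self-adjoint operator $G$. Averaging the identity
\beq
\Delta((m+1)T)=\Delta(T)+U^\dag(T)\Delta(mT)U(T)
\label{cocycle}
\eeq
gives $G=\Delta(T)+U^\dag(T)GU(T)$. This says that $H(0)+G$ commutes with
$U(T)$.

The operator $H(0)+G$ has compact resolvent. On its eigenspace with
eigenvalue $E$, there is a unique Hermitian $H_F$ with spectrum in
$[E,E+\omega)$ such that $U(T)=e^{-iH_FT}$. The direct sum of these
operators satisfies $\|H_F-H(0)\|\le\|G\|+\omega$, and
$W(t)=U(t)e^{iH_Ft}$ has period $T$. Every step of this construction
respects permutation symmetry. We have arrived at Eq.~(\ref{newHPT}), and
the proof of (I) is complete.

\section{Energy absorption at the remaining frequencies}
The set $\calE$ contains the rational frequencies, since for them
Eq.~(\ref{sep}) already fails for $Y=\{0\}$. They can be treated directly.
Let the trap be commensurate and $\omega$ rational, and let $T_0$ be a
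common multiple of $T$ and $2\pi$. We show by induction that every
$U_Y(T_0)$ has countable spectrum. This is clear for $Y=\{0\}$.

Let $e^{i\vartheta}$ belong to the essential spectrum of $U_Y(T_0)$. There
is an orthonormal sequence $\psi_m$ with
$(U_Y(T_0)-e^{i\vartheta})\psi_m\to0$. Since $J_Y$ is compact,
$J_Y\psi_m\to0$. Thus $\|J_Z\psi_m\|\ge1/C$ along a subsequence for some
$Z\subsetneq Y$, with $C$ independent of $R$. The free oscillators of
$Y\ominus Z$ return to their initial state at $T_0$, so
Eq.~(\ref{decouple}) places $e^{i\vartheta}$ within
$C\la T_0\ra R^{-\sigma}$ of the spectrum of $U_Z(T_0)$. Letting
$R\to\infty$, we find
\beq
{\rm spec}_{\rm ess}\,U_Y(T_0)\subset\bigcup_{Z\subsetneq Y}{\rm spec}\,U_Z(T_0).
\eeq
The right hand side is countable, and the rest of the spectrum consists of
isolated points. This completes the induction. Since $U(T_0)$ is a power
of $U(T)$, statement (II) follows.

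When $U(T)$ has a complete set of eigenvectors, each trajectory $U(t)\Psi$
is precompact. In both cases (I) and (II) we therefore have
\beq
\lim_{E\to\infty}\sup_t\|\one(H_0>E)U(t)\Psi\|=0
\eeq
for every initial state $\Psi$. No probability escapes to infinite energy.

We finally allow an arbitrary trap and an arbitrary frequency, and prove
(III) by induction. We have $\Delta_{\{0\}}=0$. Assume that
$\|\Delta_Z(t)\|/t\to0$ for all $Z\subsetneq Y$, and fix a positive
multiple $t_1$ of $T$. With $R$ large enough, Eq.~(\ref{decoupleD}) gives
\beq
\Delta_Y(t_1)=\Delta_Y(t_1)J_Y+S,\qquad
\|S\|\le1+\sum_{Z\subsetneq Y}\|\Delta_Z(t_1)\|,
\label{split}
\eeq
where the first term is compact.

Let $A$ be $H_{0,Y}+V_Y(0)$, shifted by a constant so that $A\ge0$. Put
$U_1=U_Y(t_1)$ and $A'=U_1^\dag AU_1=A+\Delta_Y(t_1)$. For $\eta>0$, the
operator $A_\eta=A(1+\eta A)^{-1}$ has norm at most $1/\eta$, and the
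resolvent identity gives
\beq
U_1^\dag A_\eta U_1-A_\eta=(1+\eta A')^{-1}\Delta_Y(t_1)(1+\eta A)^{-1}.
\eeq
The two resolvent factors are self-adjoint contractions that tend strongly
to 1 as $\eta\to0$. Their effect on the compact term in Eq.~(\ref{split})
therefore vanishes in norm. For small $\eta$,
\beq
\|\Delta_Y(t_1)-(U_1^\dag A_\eta U_1-A_\eta)\|\le2\|S\|+1.
\eeq
We conjugate by $U_1^m$ and sum over $0\le m<n$. As in
Eq.~(\ref{cocycle}), the first term sums to $\Delta_Y(nt_1)$, while the
second telescopes. Thus $\|\Delta_Y(nt_1)\|\le2/\eta+n(2\|S\|+1)$. Since
$\Delta_Y(t)$ is Lipschitz in $t$, we obtain
\beq
\limsup_{t\to\infty}\frac{\|\Delta_Y(t)\|}{t}
\le\frac1{t_1}\Big(3+2\sum_{Z\subsetneq Y}\|\Delta_Z(t_1)\|\Big).
\eeq
The right hand side tends to zero as $t_1\to\infty$. This proves (III).

\section{Conclusions}
The extended HPT rules out unlimited heating of a trapped gas when the
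external potential is shaken at the trap frequency. We have shown that, in
a commensurate trap, the energy is bounded at every frequency outside a
set of Hausdorff dimension zero, for any particle number and any strength
of the interaction and the drive. The driven gas is then equivalent to a
trapped gas with a bounded static perturbation. An example is the
one-dimensional Bose gas with contact interactions in a harmonic trap and
a shaken optical lattice. At rational frequencies the Floquet spectrum is
pure point, and in any harmonic trap the long-time average of the
absorption rate vanishes at every frequency.

These statements concern long times at fixed $N$. The bound in
Eq.~(\ref{main}) depends on $N$ and $\omega$ and may be very large. It is
therefore compatible with absorption at the linear response rate of
Ref.~\cite{WZ} over a long initial period, and it makes no claim about the
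limit in which $N\to\infty$ is taken first.

At its own frequency, Eq.~(\ref{eHPT}) remains more explicit than
Eq.~(\ref{newHPT}), and it needs neither commensurability nor our
assumptions on the potentials. We have not determined whether
Eq.~(\ref{main}) holds for almost every frequency in an incommensurate
trap, for hard-core interactions, or for disorder of infinite extent.

\appendix
\section{}
Here we derive Eqs.~(\ref{comm}) and (\ref{avg}), with
$\sigma=\min(\rho,1/(2d))$. Let $A$ be a bounded operator on $L^2(Y)$ with
Weyl symbol $a(w)$. Its matrix elements between coherent states satisfy
\beq
|\la z|A|z'\ra|=C\Big|\int dw\,a(w)\,e^{-|w-(z+z')/2|^2}e^{iw\wedge(z-z')}\Big|,
\eeq
where $\wedge$ is the symplectic form. Suppose that
$|\pa^\alpha a(w)|\le C_\alpha\la w_c\ra^{-\sigma'}$ for all $\alpha$,
with $\sigma'\ge0$. We integrate by parts repeatedly and use
$\la w_c\ra^{-\sigma'}\le C\la z'_c\ra^{-\sigma'}\la w-z'\ra^{\sigma'}$.
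This gives
\beq
|\la z|A|z'\ra|\le C_M\la z_c'\ra^{-\sigma'}\la z-z'\ra^{-M}.
\label{kernel}
\eeq

The map $\psi\mapsto\la z|\psi\ra$ is an isometry. Hence $\|AJ_Z\|$ and
$\|[A,J_Z]\|$ are bounded by the norms of the integral operators with
kernels
\[
\la z|A|z'\ra f_Z(z')\qquad\text{and}\qquad
\la z|A|z'\ra\,[f_Z(z')-f_Z(z)],
\]
respectively. The function $f_Z$ has Lipschitz constant $C/R$. Taking
$A=B_c(\theta)$ and $\sigma'=0$, we obtain Eq.~(\ref{comm}) from the Schur
test.

If $X_c\not\subset Z$, then $|z_c'|\ge R$ on the support of $f_Z$. The
Schur test thus gives Eq.~(\ref{avg}) once Eq.~(\ref{kernel}) is known,
with $\sigma'=\sigma$, for the time integral appearing there. Since $h_Y$
is quadratic, the Weyl symbol of that integral is exactly
\beq
a(w)=\int_0^tds\,B_c(\theta+\omega s,x(s;w)),
\eeq
where $x(s;w)$ is the classical orbit, which is linear in $w$. All
derivatives of $a$ are bounded, so it remains to show that they are
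$O(|w_c|^{-\sigma})$ for $|w_c|\ge1$.

Consider first a decaying term. Choose an orthonormal basis of $X_c$ made
of eigenvectors of $\Omega$. One of the corresponding coordinates moves as
$y\cos(\nu s+\varphi)$ with $y\ge|w_c|/C$, where $\nu$ is a trap
frequency. Since $\br_0$ is bounded and $\sigma\le\min(\rho,1/2)$,
Eq.~(\ref{decay}) gives
\beq
|\pa^\alpha a(w)|\le C\int_{-1}^1ds\,|y\cos(\nu s+\varphi)|^{-\sigma}
\le C|w_c|^{-\sigma}.
\eeq

For a cosine term, $\pa^\alpha a$ is a sum of integrals
$\int_0^tds\,g(s)e^{\pm i\Phi(s)}$. Here $g$ and $g'$ are bounded
independently of $w$ and $\theta$, and
$\Phi(s)=\bm\kappa_l\cdot\br_i(s;w)$. The phase is a trigonometric sum
with at most $d$ distinct positive frequencies. By the definition of
$X_c$, the norm of its coefficient vector is comparable to $|w_c|$. If
$\Phi',\dots,\Phi^{(2d)}$ all vanish at one point, then $\Phi'$ vanishes
identically, because it solves a homogeneous linear equation of order at
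most $2d$. In that case $w_c=0$. By compactness and homogeneity,
\beq
\max_{1\le n\le2d}|\Phi^{(n)}(s)|\ge|w_c|/C,\qquad|s|\le1.
\eeq
Every derivative of $\Phi$ is also $O(|w_c|)$. We can therefore divide
$[-1,1]$ into a fixed number of intervals, on each of which one derivative
of order $1\le n\le2d$ has modulus at least $\lambda=|w_c|/(2C)$.

For $n\ge2$, van der Corput's lemma~\cite{Stein} bounds the integral over
such an interval, or any subinterval, by
$C\lambda^{-1/n}(\sup|g|+\int|g'|)$. For $n=1$, one integration by parts
gives $C/\lambda$, since $|\Phi''|\le C\lambda$. Hence
$|\pa^\alpha a(w)|\le C|w_c|^{-1/(2d)}$, as required. The same arguments
apply to $\pa_\theta B_c$. Only finitely many of the constants in
Eq.~(\ref{decay}) enter these bounds, and they enter linearly.

\section{}
We now extend the results of Sec.~3 to the contact interaction in one
dimension, taking the trap frequency to be 1. Fix a subsystem and omit its
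label. For a pair $c$, let $y=(x_i-x_j)/\sqrt2$, so that its interaction
is $g_0\delta(y)$ with $g_0$ real. Let $\varrho\ge0$ be smooth, even and
supported in $[-1,1]$, with integral 1. For $0<\varepsilon\le1$, we obtain
$H_0^\varepsilon$ by replacing each $\delta(y)$ with
$\delta_\varepsilon(y)=\varrho(y/\varepsilon)/\varepsilon$.

The one-dimensional Sobolev inequality shows that $\delta$ and
$\delta_\varepsilon$ are form bounded relative to $h$ with arbitrarily
small relative bound, uniformly in $\varepsilon$. This defines $H_0$ and
gives Eqs.~(\ref{form}) and (\ref{core}). Moreover
$\delta_\varepsilon\to\delta$ in the norm of forms on the form domain of
$h$. Hence $H_0^\varepsilon\to H_0$ in the resolvent sense, and the
evolution operators converge strongly. We shall show that they converge in
norm, at a definite rate.

Write $\delta_\varepsilon=A_\varepsilon^\dag A_\varepsilon$, where the
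bounded operator $(A_\varepsilon\psi)(u)=\varrho(u)^{1/2}\psi(\varepsilon u)$
acts on the variable $y$. For $|y|\le1$, the normalized Hermite functions
obey $|\phi_n(y)|\le C\la n\ra^{-1/4}$~\cite{Szego}, and the recurrence
relation then gives $|\phi_n'(y)|\le C\la n\ra^{1/4}$. Thus, for
$\varepsilon'\le\varepsilon$,
\beq
\|A_\varepsilon\phi_n\|\le C\la n\ra^{-1/4},\qquad
\|(A_\varepsilon-A_{\varepsilon'})\phi_n\|\le C\varepsilon^{1/2}.
\eeq
Expand $\psi=\sum_n\phi_n(y)\psi_n$. Apart from a unitary operator in the
other variables, $A_\varepsilon e^{-iht}\psi$ is the Fourier series
$\sum_ne^{-int}(A_\varepsilon\phi_n)\psi_n$. The embedding
$H^{1/4}\subset L^4$ on the circle and Parseval's identity give
\beq
\|A_\varepsilon e^{-iht}\psi\|_{L^4_t}\le C\|\psi\|,\qquad
\|(A_\varepsilon-A_{\varepsilon'})e^{-iht}\psi\|_{L^2_t}
\le C\varepsilon^{1/2}\|\psi\|,
\label{smooth}
\eeq
on any time interval of length $t_0\le1$.

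We use the Christ--Kiselev lemma~\cite{CK}. If an integral operator in
time is bounded from $L^p$ to $L^{p'}$ with $p<p'$, then its retarded part
is also bounded, with a norm larger by at most a factor depending on $p$
and $p'$. Combine Eq.~(\ref{smooth}) with the dual of its first
inequality, taken for any pair $c'$ and any $0<\eta\le1$. It follows that
\[
f\mapsto\int_0^tds\,A\,e^{-ih(t-s)}A_{\eta,c'}^\dag f(s)
\]
maps $L^{4/3}_t$ to $L^4_t$ with norm at most $C$ when
$A=A_{\varepsilon,c}$. It maps $L^{4/3}_t$ to $L^2_t$ with norm at most
$C\varepsilon^{1/2}$ when $A=A_{\varepsilon,c}-A_{\varepsilon',c}$.

Let $\Xi=\sum_c\|A_{\eta,c}e^{-iH_0^\eta t}\psi\|_{L^4(0,t_0)}$. Duhamel's
formula and H\"older's inequality give $\Xi\le C\|\psi\|+Ct_0^{1/2}\Xi$.
For a small $t_0$, independent of $\eta$, we therefore have
$\Xi\le C\|\psi\|$. A second use of Duhamel's formula shows that both
bounds in Eq.~(\ref{smooth}) hold on $(0,t_0)$ with $H_0^\eta$ in place of
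$h$. The same is true on $(-t_0,0)$.

We now insert
\[
\delta_\varepsilon-\delta_{\varepsilon'}
=(A_\varepsilon-A_{\varepsilon'})^\dag A_\varepsilon
+A_{\varepsilon'}^\dag(A_\varepsilon-A_{\varepsilon'})
\]
in Duhamel's formula for
$e^{-iH_0^\varepsilon t}-e^{-iH_0^{\varepsilon'}t}$. The Cauchy--Schwarz
inequality bounds the norm of this difference by $C\varepsilon^{1/2}$ for
$|t|\le t_0$. Iterating in time and letting $\varepsilon'\to0$, we obtain
\beq
\|e^{-iH_0^\varepsilon t}-e^{-iH_0t}\|\le C\varepsilon^{1/2},\qquad|t|\le1.
\eeq
Since $V$ is bounded and $\hat n$ commutes with $H_0$, Duhamel's formula
and Gronwall's inequality give the same estimate for $U(t;\theta)$,
$e^{-iKt}$ and $e^{-iK^\Lambda t}$, uniformly in $\theta$ and $\Lambda$.
For general $t$ the error is at most $C\la t\ra\varepsilon^{1/2}$, and by
Eq.~(\ref{Delta}) the error in $\Delta(t)$ is at most
$C\la t\ra^2\varepsilon^{1/2}$.

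For the smooth interaction $\delta_\varepsilon$, Appendix A and
Eq.~(\ref{parts}) give Eqs.~(\ref{decouple}) and (\ref{decoupleD}) with a
constant $C\varepsilon^{-p}$, for some fixed $p$. For the contact
interaction they therefore hold with $R^{-\sigma}$ replaced by
$\varepsilon^{-p}R^{-\sigma}+\varepsilon^{1/2}$. The choice
$\varepsilon=R^{-\sigma/(p+1)}$ gives both equations with the exponent
$\sigma/(2p+2)$. Sections 4--6 need only a positive exponent, so (I), (II)
and (III) hold for the contact interaction as well.

\end{document}
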